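\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\Large Real Approximate Mutually Unbiased Bases with Power-Saving Error in Every Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yang, Zhang, Wen and Feng turned complex mutually unbiased bases (MUB's) into real approximate ones (AMUB's). Their method needs an even dimension and loses a factor $\sqrt2$ against the optimal coherence $1/\sqrt d$. We remove both restrictions with a size close to linear and an explicit error. For every even $k$ and every large $d$, we construct $d^{1-1/k}$ orthonormal bases of $\R^d$ with coherence $(1+O(d^{-19/(80k)}\sqrt{k\log d}))/\sqrt d$. For all $d$ and $\eps$, coherence $(1+\eps)/\sqrt d$ is reached by $d(\eps/(C\log d))^{160/19}$ bases. For most $d$ it is reached by $\eps^{2+o(1)}d$ bases. The constructions combine the Galois conjugates of a complex MUB with a random procedure for deleting dimensions.
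\end{abstract}

\section{Introduction}

Let $F$ be $\R$ or $\C$, and give $F^d$ the inner product $(v,u)=\sum_i v_i\overline{u_i}$. The coherence of a family $\mathscr B=\{B_1,\ldots,B_n\}$ of orthonormal bases of $F^d$ is
$$\gamma_F(\mathscr B)=\max\{|(v,u)|: v\in B_a,\ u\in B_b,\ a\neq b\}.$$
For $n\ge2$ it is at least $1/\sqrt d$, with equality exactly when $\mathscr B$ is a family of mutually unbiased bases (MUB).

\begin{definition}
$N_F(d;\gamma)$ is the largest size of a family of orthonormal bases of $F^d$ with coherence at most $\gamma$. For $\eps>0$ we put
$$M(d,\eps)=N_\R\big(d;(1+\eps)/\sqrt d\big)$$
and call $\eps$ the error.
\end{definition}

Real MUB's are scarce. There are $d/2+1$ of them when $d$ is a power of $4$ \cite{CS,CCKS}, but there is not even a pair when $d>2$ and $4\nmid d$ \cite{Bo}. One therefore studies approximate MUB's (AMUB's), which have coherence $O(1/\sqrt d)$. Yang, Zhang, Wen and Feng \cite{YZWF} proved that $N_\R(2d;\gamma)\ge N_\C(d;\gamma)$. This gives $D/2+1$ real bases with coherence $\sqrt2/\sqrt D$ when $D$ is twice a prime power. Two problems arise.

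(1). To construct large real AMUB's in odd dimensions. This was left open in \cite{YZWF}.

(2). To replace $\sqrt2$ by $1+\eps$, with $\eps$ as small and the size as large as possible.

Later papers \cite{KM,KMR,KKMM} obtain about $\sqrt d$ bases with error tending to zero in special dimensions, some of them odd. In every large dimension, two bases with power-saving error are known \cite{AJM}. In this paper we treat both problems in all dimensions. For each fixed $\delta>0$ we obtain $d^{1-\delta}$ bases whose error is a negative power of $d$. We also obtain $d/(\log d)^{O(1)}$ bases with error $1/\log d$. Since $M(d,\eps)=O(d)$ for $\eps\le1/2$, the last size is optimal up to a power of $\log d$.

Section \ref{sec2} collects the bounds and tools that we need. Section \ref{sec3} reviews earlier constructions. The new results are stated and proved in Section \ref{sec4}, and Section \ref{sec5} concludes. All logarithms are natural.

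\section{Preliminaries}\label{sec2}

\subsection{An upper bound}

The following is a case of Levenshtein's bound \cite{Le}.

\begin{lemma}\label{upper}
If $\gamma^2<3/(d+2)$, then
$$N_\R(d;\gamma)\le\frac{(d+2)(1-\gamma^2)}{3-(d+2)\gamma^2}.$$
In particular, $M(d,\eps)\le(\frac12+O(\eps+\frac1d))d$ for $\eps\le1/2$ and large $d$.
\end{lemma}

\begin{proof}
Take $n$ bases with coherence at most $\gamma$, and sum over all ordered pairs of their $nd$ vectors. The real Welch bound with $t=2$ (see \cite[Lemma 2.1]{YZWF}) gives $\sum(v,u)^4\ge3n^2d/(d+2)$. For each $v$, the numbers $(v,u)^2$ sum to $1$ over each basis, so $\sum(v,u)^4\le nd+\gamma^2n(n-1)d$. Comparing the two gives the result.
\end{proof}

\subsection{Cyclotomic integers}

Let $p$ be an odd prime, $\zeta=e^{2\pi\sqrt{-1}/p}$, and $\chi$ the Legendre symbol modulo $p$. For $\alpha\in\F_p^*$ let $\sigma_\alpha$ be the automorphism $\zeta\mapsto\zeta^\alpha$ of $\mathbb Q(\zeta)$, and let $\Tr=\sum_\alpha\sigma_\alpha$. The Gauss sum $g=\sum_\alpha\chi(\alpha)\zeta^\alpha$ satisfies $g^2=\chi(-1)p$ and $\sigma_\alpha(g)=\chi(\alpha)g$. The next lemma rests on an argument familiar from generalized bent functions \cite{KSW}.

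\begin{lemma}\label{trace}
Let $m$ be odd and let $z\in\Z[\zeta]$ satisfy $|z|^2=p^m$. Then $|\Tr(\zeta^tz)|\in\{0,p^{(m+1)/2}\}$ for every $t\in\F_p$.
\end{lemma}

\begin{proof}
The only prime of $\Z[\zeta]$ above $p$ is $(1-\zeta)$, and complex conjugation fixes it. Hence $z$ and $p^{(m-1)/2}g$ generate the same ideal, and their quotient is a unit of absolute value $1$. Each $\sigma_\alpha$ commutes with complex conjugation, so all conjugates of this unit have absolute value $1$. By Kronecker's theorem it is a root of unity. Thus $z=\pm\zeta^jp^{(m-1)/2}g$ for some $j$. Finally,
$$\Tr(\zeta^sg)=g\sum_\alpha\chi(\alpha)\zeta^{\alpha s}=\chi(s)g^2\in\{0,\pm p\}\qquad(s\in\F_p).\qedhere$$
\end{proof}

\subsection{Orthogonalization}

The next lemma is a form of the submatrix orthogonalization used in \cite{AJM,KKMM} to shrink one Hadamard matrix. We write $X^\perp$ for the orthogonal complement of the columns of a matrix $X$.

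\begin{lemma}\label{orth}
Let $X,Y$ be real $N\times r$ matrices with orthonormal columns, and suppose that $I+X^TY$ is invertible. For $w\in Y^\perp$ put
$$\xi=(I+X^TY)^{-1}X^Tw,\qquad w^*=w-(X+Y)\xi .$$
Then $w\mapsto w^*$ is a linear isometry from $Y^\perp$ onto $X^\perp$.
\end{lemma}

\begin{proof}
Let $T=X^TY$. Then $X^Tw^*=X^Tw-(I+T)\xi=0$, and
$$\|w^*\|^2=\|w\|^2-2\xi^T(I+T)\xi+\xi^T(2I+T+T^T)\xi=\|w\|^2 .$$
The two spaces have the same dimension.
\end{proof}

\subsection{Other tools}

We use four further results.

(I). (Baker, Harman and Pintz \cite{BHP}) For all large $x$, the interval $[x-x^{21/40},x]$ contains a prime.

(II). (Weil, see \cite{LN}) If $f\in\F_p[x]$ has degree $e$ with $1\le e<p$, then $|\sum_{x\in\F_p}\zeta^{f(x)}|\le(e-1)\sqrt p$.

(III). (Azuma, see \cite{AS}) If $D_1,\ldots,D_j$ are martingale differences with $|D_i|\le b$, then $\Pr(|\sum_iD_i|\ge\lambda)\le2\exp(-\lambda^2/(2jb^2))$.

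(IV). (Weyl, see \cite{KN}) If $a,b>0$ and $a/b$ is irrational, then the curve $x\mapsto(x/a,x/b)$ is uniformly distributed in $(\R/\Z)^2$.

\section{Approximate Mutually Unbiased Bases}\label{sec3}

\subsection{Complex AMUB's}

Let $q=p^m$ with $p$ odd, and let $\operatorname{tr}$ be the trace from $\F_q$ to $\F_p$. The $q$ bases
\begin{equation}\label{standard}
B_a=\big\{q^{-1/2}(\zeta^{\operatorname{tr}(ax^2+bx)})_{x\in\F_q}: b\in\F_q\big\}\qquad(a\in\F_q)
\end{equation}
form an MUB in $\C^q$ \cite{WF,KR}.

Exponential sums also give complex AMUB's \cite{KRSW,SW}, and we need one standard example. For $p>k+1$ and $f=a_2x^2+\cdots+a_{k+1}x^{k+1}\in\F_p[x]$, take the basis $\{p^{-1/2}(\zeta^{f(x)+bx})_{x\in\F_p}: b\in\F_p\}$. By (II),
\begin{equation}\label{weil}
N_\C(p;k/\sqrt p)\ge p^k .
\end{equation}

\subsection{Real AMUB's}

\begin{theorem}[\cite{YZWF}]\label{yzwf}
$N_\R(2d;\gamma)\ge N_\C(d;\gamma)$ for all $d\ge2$ and $\gamma>0$.
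\end{theorem}

Its proof regards $\C^d$ as $\R^{2d}$ and replaces each vector $v$ by the pair $v,\sqrt{-1}\,v$. The coherence does not grow, but the dimension doubles. This is the source of the factor $\sqrt2$.

A second line of work places Hadamard matrices on the blocks of a resolvable design. Kumar and Maitra \cite{KM} obtain $q+1$ real bases in dimension $q(q+1)$ for prime powers $q\equiv3\pmod4$. Kumar, Maitra and Roy \cite{KMR} extend the method to further composite dimensions. Kumar, Kumar, Maitra and Mandal \cite{KKMM} obtain about $\sqrt d$ bases with error $O(d^{-1/4})$ for an infinite class of odd $d$.

Two bases with small error amount to a flat orthogonal matrix. Answering a question of Jaming and Matolcsi \cite{JM}, Alexeev, Jasper and Mixon \cite{AJM} showed that $M(d,d^{-c})\ge2$ for every fixed $c<17/46$ and all large $d$.

\section{New Constructions of Real AMUB's}\label{sec4}

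Our main result is the following. Recall that the upper logarithmic density of a set $E$ of positive integers is $\limsup_{x\to\infty}(\log x)^{-1}\sum_{d\in E,\,d\le x}1/d$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following properties.

(1). Let $d\ge2$, let $k\ge2$ be even, and put $\eps=Cd^{-19/(80k)}\sqrt{k\log d}$. If $\eps\le1$, then
$$M(d,\eps)\ge d^{1-1/k}.$$

(2). For all $d\ge2$ and $0<\eps\le1$,
$$M(d,\eps)\ge d\Big(\frac{\eps}{C\log d}\Big)^{160/19}.$$

(3). Let $0<\eps,\eta\le1/2$. For all $d$ outside a set of upper logarithmic density at most $\eta$,
$$M(d,\eps)\ge\frac{(\eps\eta)^2}{C\log^4(1/(\eps\eta))}\,d .$$
\end{theorem}

We first pass from complex to real bases without the factor $\sqrt2$. We then give two ways to change the dimension, and finally prove Theorem \ref{main}.

\subsection{Real AMUB's from Galois conjugates}

A single complex inner product has an uncontrolled phase, so its real part varies widely in size. We use all its conjugates together. By Lemma \ref{trace}, their sum has only one nonzero absolute value.

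\begin{theorem}\label{galois}
Let $p$ be an odd prime and $q=p^m$ with $m$ odd. Let $B_1,\ldots,B_n$ be an MUB in $\C^q$ in which every coordinate of every vector has the form $\zeta^j/\sqrt q$. Then
$$N_\R\Big((p-1)q;\ \frac{1+2/\sqrt p}{\sqrt{pq}}\Big)\ge n .$$
In particular, by \eqref{standard}, $M((p-1)q,\,2/\sqrt p)\ge q$.
\end{theorem}

\begin{proof}
Put $h=(p-1)/2$. We regard $\C^j$ as $\R^{2j}$ with the inner product $\langle\cdot,\cdot\rangle=\operatorname{Re}(\cdot,\cdot)$.

For a vector $v$ of the MUB, let $v^{(\alpha)}$ be obtained by replacing each coordinate $\zeta^j/\sqrt q$ with $\zeta^{\alpha j}/\sqrt q$. For two such vectors, $z=q(v,u)$ lies in $\Z[\zeta]$, and
\begin{equation}\label{conj}
q\,(v^{(\alpha)},u^{(\alpha)})=\sigma_\alpha(z).
\end{equation}
Since $|\sigma_\alpha(z)|^2=\sigma_\alpha(|z|^2)$, the vectors $v^{(\alpha)}$ again form an MUB for each $\alpha\in\F_p^*$. Define
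$$\Phi_v:\C^h\to\C^{hq}=\R^{(p-1)q},\qquad \Phi_v(c)=(c_1v^{(1)},\ldots,c_hv^{(h)}).$$
Each $\Phi_v$ is an isometry. Distinct vectors of the same $B_a$ give orthogonal images.

Next we choose a real orthonormal basis of $\C^h=\R^{p-1}$. For $y\in\F_p$ let $e_y=\sqrt{2/p}\,(\zeta^{\alpha y})_{1\le\alpha\le h}$. Then
$$\langle e_y,e_{y'}\rangle=\frac1p\sum_{\alpha\in\F_p^*}\zeta^{\alpha(y-y')}=\delta_{yy'}-\frac1p .$$
Put $\kappa=1/(\sqrt p+1)$, so that $(p-1)\kappa^2+2\kappa=1$, and let
$$w_y=e_y-\kappa e_0\qquad(y\in\F_p^*).$$
Then $\langle w_y,w_{y'}\rangle=\delta_{yy'}+(-1+2\kappa+(p-1)\kappa^2)/p=\delta_{yy'}$. Hence
$$\widetilde B_a=\{\Phi_v(w_y): v\in B_a,\ y\in\F_p^*\}$$
is an orthonormal basis of $\R^{(p-1)q}$.

Let $v\in B_a$ and $u\in B_b$ with $a\ne b$. Then $|z|^2=p^m$. By \eqref{conj},
$$\langle\Phi_v(e_y),\Phi_u(e_{y'})\rangle=\frac2{pq}\operatorname{Re}\sum_{\alpha=1}^h\sigma_\alpha(\zeta^{y-y'}z)=\frac{\Tr(\zeta^{y-y'}z)}{pq}.$$
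By Lemma \ref{trace} this has absolute value at most $1/\sqrt{pq}$. Therefore
\begin{equation}\label{cross}
|\langle\Phi_v(w_y),\Phi_u(w_{y'})\rangle|\le\frac{(1+\kappa)^2}{\sqrt{pq}}\le\frac{1+2/\sqrt p}{\sqrt{pq}} .\qedhere
\end{equation}
\end{proof}

\subsection{Deleting dimensions}

The next theorem applies to any real AMUB and keeps its size. In \cite{AJM,KKMM} the errors caused by the deleted dimensions are added in absolute value, which allows fewer than $\sqrt N$ deletions from $\R^N$. We delete at random so that the errors cancel. For polynomially many bases, this allows a constant multiple of $N/\log N$ deletions.

\begin{theorem}\label{delete}
Suppose that $\R^N$ has $n\ge2$ orthonormal bases with coherence at most $\gamma$. Let $r\ge1$ be an integer with
$$\theta=\gamma\sqrt{r\log(nN)}\le1/200 .$$
Then $N_\R(N-r;(1+200\theta)\gamma)\ge n$.
\end{theorem}

\begin{proof}
Call the bases $B_0,\ldots,B_{n-1}$ and put $\Gamma=2\gamma$. We have $\Gamma\le1/2$. Also $r<N$, since $\gamma^2\ge1/N$. We delete one dimension at a time.

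\emph{One step.} Suppose that the current bases span a space $V$ of dimension $L$ and have coherence at most $\Gamma$. Then $\Gamma^2\ge1/L$. For each $a\ge1$ fix a vector $y_a\in B_a$. Then choose $x$ uniformly from the $2L$ vectors $\pm v$, $v\in B_0$.

Remove from $B_0$ the vector $\pm x$. For $a\ge1$, remove $y_a$ from $B_a$ and replace each other $v\in B_a$ by
$$v'=v-\alpha_v(x-y_a),\qquad \alpha_v=\frac{(x,v)}{1-(x,y_a)} .$$
By Lemma \ref{orth} with $X=x$ and $Y=-y_a$, we obtain $n$ orthonormal bases of $V\cap x^\perp$. Note that
\begin{equation}\label{alpha}
|\alpha_v|\le2\Gamma,\qquad|\alpha_v-(x,v)|\le2\Gamma^2 .
\end{equation}

Consider a pair $v\in B_a$, $u\in B_b$ with $a<b$. Let $\Delta$ be the change in $(v,u)$, and set $\Delta=0$ if one of the two vectors is removed. We claim that
\begin{equation}\label{step}
|\Delta|\le10\Gamma^2,\qquad|\mathbb E\Delta|\le15\Gamma^3 .
\end{equation}
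We may assume that $u\ne y_b$, and that $v\neq y_a$ if $a\ge1$.

First let $a\ge1$. Since $v'\perp x$, we have $(v',u')=(v',u)+\alpha_u(v',y_b)$. Hence
$$\Delta=-\alpha_v(x,u)+\alpha_v(y_a,u)+\alpha_u(v,y_b)+\alpha_v\alpha_u\big((y_a,y_b)-(x,y_b)\big).$$
Each inner product here involves two different bases and so has absolute value at most $\Gamma$. By \eqref{alpha},
$$\Delta=-(x,v)(x,u)+(x,v)(y_a,u)+(x,u)(v,y_b)+\rho,\qquad|\rho|\le14\Gamma^3 .$$
This gives the first bound in \eqref{step}. The second and third terms are odd in $x$ and have mean zero. The first has mean $-(v,u)/L$, of absolute value at most $\Gamma^3$. This gives the second bound.

Now let $a=0$. If $x=\pm v$, then $\Delta=0$. Otherwise $v$ is unchanged and $v\perp x$, so
$$\Delta=\alpha_u(v,y_b)=(x,u)(v,y_b)+\rho,\qquad|\rho|\le2\Gamma^3 .$$
Averaging over the sign of $x$ proves \eqref{step} in this case too.

\emph{All steps.} Perform $r$ steps, stopping early if the coherence exceeds $\Gamma$. Follow each original pair of vectors from different bases, and let $\Delta_i$ be the change of its inner product at step $i$. Set $\Delta_i=0$ once the process has stopped or one of the two vectors has been removed.

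Let $D_i$ be $\Delta_i$ minus its conditional mean given the earlier steps. By \eqref{step}, $|D_i|\le20\Gamma^2$. Put
$$\lambda=20\Gamma^2\sqrt{6r\log(nN)}=80\sqrt6\,\gamma\theta<196\gamma\theta .$$
By (III), $\Pr(|D_1+\cdots+D_j|\ge\lambda)\le2(nN)^{-3}$ for each pair and each $j\le r$. There are fewer than $(nN)^2/2$ pairs and fewer than $N$ values of $j$. So there is an outcome in which none of these events occurs.

The absolute values of the conditional means sum to at most $15\Gamma^3r\le120\gamma\theta^2\le\gamma\theta$. In the chosen outcome, the coherence is therefore at most $(1+200\theta)\gamma\le\Gamma$ after every step. Thus the process does not stop early, and it ends with the required bases.
\end{proof}

Combined with Theorem \ref{yzwf}, this turns any complex AMUB in $\C^d$ into real AMUB's in a range of dimensions below $2d$, of both parities. We record the case \eqref{weil}.

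\begin{corollary}\label{many}
Fix an integer $k\ge1$. For every large $d$ there are at least $(d/2)^k$ orthonormal bases of $\R^d$ with coherence at most
$$\big(\sqrt2\,k+O_k(d^{-19/80}\sqrt{\log d})\big)/\sqrt d .$$
\end{corollary}

\begin{proof}
By (I) there is a prime $p$ with $d/2\le p\le d/2+d^{21/40}$. By \eqref{weil} and Theorem \ref{yzwf}, $\R^{2p}$ has $p^k$ bases with coherence at most $\sqrt2\,k/\sqrt d$. If $2p>d$, apply Theorem \ref{delete} with $r=2p-d\le2d^{21/40}$. Here $\theta=O_k(d^{-19/80}\sqrt{\log d})$.
\end{proof}

\subsection{Changing the dimension without a logarithm}

The factor $\log(nN)$ in Theorem \ref{delete} prevents us from deleting a fixed proportion of the dimensions. For the bases of Theorem \ref{galois} we can avoid it. We drop a few conjugates and put an AMUB of a suitable dimension in their place.

\begin{lemma}\label{window}
There is an absolute constant $q_0$ with the following property. Let $p$ be a prime, let $K$ be an integer with $2\le K\le\sqrt p/8$, and let $q=p^m\ge q_0$ with $m$ odd. Then
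$$M(d,230K/\sqrt p)\ge q\qquad\text{whenever}\qquad(p+1-2K)q\le d<(p-1)q .$$
\end{lemma}

\begin{proof}
Write $d=(p-1-2k)q+D$ with $2\le k\le K$ and $2q\le D<4q$. Put $t=k/\sqrt p\le1/8$. We use the MUB \eqref{standard} and the notation in the proof of Theorem \ref{galois}.

By the case $k=1$ of Corollary \ref{many}, $\R^D$ has orthonormal bases $Z_a$ $(a\in\F_q)$ with coherence at most $2/\sqrt D\le\sqrt{2/q}$. Split each $Z_a$ into $q$ groups, one for each $v\in B_a$, each of size $2$, $3$ or $4$.

Let $\Phi'_v(c)\in\R^{(p-1-2k)q}$ be $\Phi_v(c)$ with its last $k$ blocks omitted. Each complex coordinate of $w_y$ has absolute value at most $\sqrt{2/p}\,(1+\kappa)\le2/\sqrt p$. So, for $v$ and $u$ in different bases, an omitted block contributes at most $4/(p\sqrt q)$ to \eqref{cross}. As $k\ge2$, this gives
\begin{equation}\label{trunc}
|\langle\Phi'_v(w_y),\Phi'_u(w_{y'})\rangle|\le\frac{1+5t}{\sqrt{pq}} .
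\end{equation}

Fix $v\in B_a$, with group $z_1,\ldots,z_s\in Z_a$. The last $k$ complex coordinates of $\C^h$ give $2k$ real coordinate vectors. Call $s$ of them $x_1,\ldots,x_s$, and let $X$ have the other $2k-s$ as its columns. Then
$$\Psi_v(c)=\Big(\Phi'_v(c),\ \sum_{j=1}^s\langle c,x_j\rangle z_j\Big)$$
defines an isometry from $X^\perp$ into $\R^d$. As $v$ runs over $B_a$, the images are pairwise orthogonal and their dimensions sum to $d$.

Let $Y$ have columns $w_1,\ldots,w_{2k-s}$. The entries of $X^TY$ have absolute value at most $2/\sqrt p$, so its absolute row sums are at most $4t\le1/2$. Hence Lemma \ref{orth} applies to each remaining $w=w_y$, with
$$\|\xi\|_\infty\le4/\sqrt p,\qquad\|\xi\|_1\le8t .$$
(If $2k=s$, take $w^*=w$.) The vectors $w^*$ form an orthonormal basis of $X^\perp$. So the vectors $\Psi_v(w^*)$, for $v\in B_a$, form an orthonormal basis of $\R^d$.

The formula for $\Psi_v$ does not involve the coordinates in $X$, so we may replace $w^*$ in it by $w-Y\xi$. This is a combination of the $w_y$ whose coefficients have absolute sum at most $1+8t\le2$. In particular $|\langle w^*,x_j\rangle|\le4/\sqrt p$. By \eqref{trunc}, an inner product between two different new bases has absolute value at most
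$$\frac{(1+8t)^2(1+5t)}{\sqrt{pq}}+\Big(\frac{16}{\sqrt p}\Big)^2\sqrt{\frac2q}\le\frac{1+44t+182t}{\sqrt{pq}} .$$
Here we used $t\le1/8$ and $1/\sqrt p\le t/2$. Since $d<pq$, the lemma follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be sufficiently large.

(1). Put $y=d^{1/k}$ and $\delta=y^{-19/40}$, so that $\eps=C\sqrt{k\delta\log d}$. Since $\eps\le1$, the number $k\delta$ is small and $y$ is large. By (I) there is a prime $p$ with $y+1\le p\le y(1+3\delta)$. Put $q=p^{k-1}$ and $N=(p-1)q$. Then $q\ge d^{1-1/k}$ and
$$d\le N\le p^k\le de^{3k\delta}\le d(1+6k\delta)\le2d .$$
As $k-1$ is odd, Theorem \ref{galois} gives $q$ bases of $\R^N$ with coherence at most $\gamma=(1+2/\sqrt p)/\sqrt d\le2/\sqrt d$. Note that $2/\sqrt p\le2\sqrt\delta\le2\eps/C$. If $N=d$, we are done.

Otherwise take $r=N-d\le6k\delta d$ in Theorem \ref{delete}. Since $\log(qN)\le4\log d$, we have
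$$\theta\le\sqrt{96k\delta\log d}\le10\eps/C\le1/200 .$$
We obtain $q$ bases of $\R^d$ with error at most $2/\sqrt p+400\theta\le4002\eps/C\le\eps$.

(2). Put $P=(C\eps^{-1}\log d)^{80/19}\ge e$. The claim is that $M(d,\eps)\ge d/P^2$, which is trivial if $d<P^2$. Otherwise let $k\ge2$ be the largest even integer with $d^{1/k}\ge P$. Then $k\le\log d$, so
$$Cd^{-19/(80k)}\sqrt{k\log d}\le CP^{-19/80}\log d=\eps .$$
Maximality of $k$ gives $d^{1/k}<P^{1+2/k}\le P^2$. Now apply (1).

(3). For a large absolute constant $A$, put
$$\ell=\log\frac1{\eps\eta}>1,\qquad P=\frac{A\ell^4}{(\eps\eta)^2},\qquad K=\Big\lfloor\frac{\eps\sqrt{P/2}}{230}\Big\rfloor .$$
Then $K\ge2$, $K-1\ge\eps\sqrt P/400$, and $\log P\le(\log A+6)\ell$. For each prime $p\in(P/2,P]$ we have $K\le\sqrt p/8$ and $230K/\sqrt p\le\eps$. Let $I_p$ be the set of real $x$ such that
$$(p+1-2K)p^m\le e^x<(p-1)p^m\quad\text{for some odd integer }m .$$
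If $d$ is large and $\log d\in I_p$, then Lemma \ref{window} gives $M(d,\eps)\ge p^m\ge d/P$. It remains to show that the sets $I_p$ cover most of the half-line.

The set $I_p$ has period $2\log p$, and each of its intervals has length at least $(2K-2)/p$. Its density $\rho_p$ is therefore at least $(K-1)/(P\log P)$. By the prime number theorem, there are at least $P/(3\log P)$ primes in $(P/2,P]$. Hence, for large $A$,
$$\mu=\sum_p\rho_p\ge\frac{K-1}{3\log^2P}\ge\frac{\sqrt A}{1200(\log A+6)^2\,\eta}\ge\frac1\eta .$$
For distinct primes, $\log p/\log p'$ is irrational. By (IV), $I_p\cap I_{p'}$ has density $\rho_p\rho_{p'}$. So the mean value of $(\sum_p\mathbf 1_{I_p}-\mu)^2$ over $[0,x]$ tends to $\sum_p\rho_p(1-\rho_p)\le\mu$ as $x\to\infty$. Outside all the $I_p$ this square equals $\mu^2$. Thus the uncovered set has upper density at most $1/\mu\le\eta$.

The uncovered set is a union of intervals, with a bounded number of endpoints in each interval of length $1$. For an interval $J\subset[0,\infty)$ we have $\sum_{\log d\in J}1/d=|J|+O(e^{-\inf J})$. These errors have a bounded sum. Hence the integers $d$ with $\log d$ uncovered have upper logarithmic density at most $\eta$.
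\end{proof}

Table 1 lists the resulting families. In row (4) we take $\eps$ small and $\eta=1/\log(1/\eps)$.

\begin{table}[htbp]
\centering
\small
\setlength\tabcolsep{3pt}
\caption{Real AMUB's in $\R^d$ of size at least $n$ and coherence at most $c/\sqrt d$}
\medskip
\begin{tabular}{ccccc}
\hline
No. & $d$ & $n$ & $c$ & Source\\ \hline
(1) & $(p-1)p^m$, $p,m$ odd & $p^m$ & $1+2/\sqrt p$ & Thm.\ \ref{galois}\\
(2) & all large $d$ & $d^{1-1/k}$, $k$ even & $1+O(d^{-\frac{19}{80k}}\sqrt{k\log d})$ & Thm.\ \ref{main}(1)\\
(3) & all $d$ & $d(\eps/(C\log d))^{160/19}$ & $1+\eps$ & Thm.\ \ref{main}(2)\\
(4) & log.\ density $\ge1-\eta$ & $\Omega(\eps^2d/\log^6(1/\eps))$ & $1+\eps$ & Thm.\ \ref{main}(3)\\
(5) & all large $d$ & $(d/2)^k$, $k$ fixed & $\sqrt2\,k+o(1)$ & Cor.\ \ref{many}\\ \hline
\end{tabular}
\end{table}

We compare these families with the earlier ones.

(A). All families listed in \cite{YZWF} have even dimension and a constant $c$ of at least $\sqrt2-o(1)$. Rows (2) and (3) give $c\to1$ in every dimension, with size as large as $d/(\log d)^{O(1)}$. Row (5) with $k=1$ extends the parameters $n\sim d/2$, $c\sim\sqrt2$ of \cite{YZWF} to all dimensions. For larger $k$, the family of order $d^k$ listed there has $c\sim2\sqrt2(k+1)$, against $\sqrt2\,k$ in row (5).

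(B). The constructions in \cite{KM,KMR,KKMM} give about $\sqrt d$ bases with power-saving error in special dimensions. Row (1) with $m=1$ has size about $\sqrt d$ and error $O(d^{-1/4})$, as in \cite{KKMM}. Row (2) raises the exponent of the size from $1/2$ to any number below $1$, keeps a power-saving error, and holds in every large dimension. By Lemma \ref{upper}, the exponent cannot exceed $1$. The errors in \cite{KKMM} and \cite{AJM} are smaller than that of row (2), for their smaller sizes.

\section{Conclusion}\label{sec5}

We gave a passage from complex MUB's to real AMUB's that uses all Galois conjugates and avoids the factor $\sqrt2$. We also gave a general method for lowering the dimension of a real AMUB. Together they yield real AMUB's in every dimension, odd or even, with nearly linear size and coherence within a factor $1+o(1)$ of the optimum. The loss in size is polynomial in the reciprocal of the error and in $\log d$.

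Three limitations remain. First, as in \cite{YZWF}, we bound the inner products only from above, and some of them can be much smaller than $1/\sqrt d$. Second, the bound $\eps^{O(1)}d$ with no factor $\log d$ is proved only for most $d$. Third, we do not reach the size $(\frac12-o(1))d$ with error $o(1)$, which Lemma \ref{upper} allows and which is attained when $d$ is a power of $4$.

\end{document}
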